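\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{hypo}{Hypothesis}[section]

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\tp}{{}^t\!}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\overline{G}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\BV}{\mathscr{B}_V}
\newcommand{\der}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Ergodic BSDEs with non-zero Neumann boundary conditions\\
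in unbounded domains under a recurrence assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence and uniqueness of Markovian solutions to ergodic BSDEs with
non-zero Neumann boundary conditions in unbounded domains. Either the ergodic
cost or the boundary ergodic cost may be prescribed, and the two are related by
a bi-Lipschitz bijection of $\R$. This settles the case left open by Madec in
the weakly dissipative setting. The domain need not be smooth or convex, the
data are only measurable in the space variable, and dissipativity is replaced
by a condition of positive recurrence whose threshold is sharp. We apply the
result to large time behaviour, to the associated PDE and to ergodic control
with a cost on the boundary.
\end{abstract}

\section{Introduction}

The subject of this paper is the ergodic backward stochastic differential
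equation (EBSDE)
\begin{equation}\label{EBSDE}
Y_t^x=Y_T^x+\int_t^T[\psi(X_s^x,Z_s^x)-\lambda]\der s
+\int_t^T[g(X_s^x)-\mu]\der K_s^x-\int_t^TZ_s^x\der W_s,
\end{equation}
for $0\le t\le T<\infty$. Its data are:
\begin{itemize}
\item a $d$-dimensional Brownian motion $W$;
\item a domain $G\subset\R^d$, possibly unbounded, and a point $x\in\G$;
\item the diffusion $X^x$ reflected in $\G$ and its boundary local time $K^x$:
\begin{equation}\label{SDE}
X_t^x=x+\int_0^tf(X_s^x)\der s+\int_0^t\sigma(X_s^x)\der W_s
+\int_0^tn_s\der K_s^x,\qquad
K_t^x=\int_0^t\one_{\{X_s^x\in\partial G\}}\der K_s^x,
\end{equation}
where $K^x$ is continuous and non-decreasing, and $n_s$ is an inward unit
normal at $X_s^x$;
\item Borel functions $\psi:\G\times\R^{1\times d}\to\R$ and
$g:\partial G\to\R$;
\item one of the two real numbers $\lambda$ (the ergodic cost) and $\mu$ (the
boundary ergodic cost).
\end{itemize}
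The other number is unknown, together with the adapted processes $Y^x$ and
$Z^x$. One looks for Markovian solutions, $Y^x=v(X^x)$, because these
correspond to the problem
\begin{equation}\label{PDE}
\left\{\begin{array}{ll}
\LL v(x)+\psi(x,\nabla v(x)\sigma(x))=\lambda,&x\in G,\\[2pt]
\frac{\partial v}{\partial n}(x)+g(x)=\mu,&x\in\partial G,
\end{array}\right.
\qquad \LL u=\tfrac12\tr(\sigma\,\tp\sigma\nabla^2u)+\nabla u\,f .
\end{equation}

EBSDEs were introduced, without reflection, by Fuhrman, Hu and Tessitore
\cite{FHT} for a strictly dissipative drift. Debussche, Hu and Tessitore
\cite{DHT} treated weakly dissipative drifts, that is, bounded perturbations of
strictly dissipative ones, and Hu and Lemonnier \cite{HL} allowed an unbounded
multiplicative noise. Equation \eqref{EBSDE} is due to Richou \cite{Ri}, who
worked in smooth bounded domains. In a smooth bounded convex domain and for
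constant $\sigma$, Hu and Madec \cite{HM} proved uniqueness of the Markovian
solution and exponential convergence in large time. Both papers remove the
boundary term by subtracting a smooth solution of an auxiliary Neumann problem,
which uses the regularity of $g$ and the boundedness of $G$.

Unbounded domains were studied by Madec \cite{Ma}. There $G$ is convex and of
class $\mathscr C^2$, $f$ is weakly dissipative with polynomial growth,
$\sigma$ and $\sigma^{-1}$ are bounded, the oscillation of $\sigma$ is small,
and $\psi$ is continuous and Lipschitz in $z$ with $\psi(\cdot,0)$ bounded. The
main result \cite[Theorems 4.4 and 4.5]{Ma} is the existence of a Markovian
solution, and the uniqueness of $\lambda$, for the \emph{zero} Neumann
condition $g\equiv\mu$. For other boundary data, \cite{Ma} obtains only
non-Markovian solutions, by absorbing the boundary integral into $Y$. Such
solutions exist for every pair $(\lambda,\mu)$. Uniqueness of the two costs and
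the control problem are left open \cite[Remarks 4.7, 4.9 and 4.13]{Ma}.

On the analytic side, Barles and Da Lio \cite{BD} solved the boundary ergodic
problem in smooth bounded domains, and Barles, Da Lio, Lions and Souganidis
\cite{BDLS} solved it in periodic domains of half-space type. These works cover
fully nonlinear equations, and \cite{Ri} covers degenerate noise; we consider
neither. Ergodic control under stability assumptions is treated in \cite{ABG}
in the whole space, and in \cite{BB} in polyhedral cones with a running cost.

Here we solve \eqref{EBSDE} in unbounded domains with general boundary data. We
prove that:
\begin{itemize}
\item for each $\mu$ there is a Markovian solution, $\lambda=\lambda(\mu)$ is
unique, and $v$ is unique up to a constant (Theorems \ref{th:exist} and
\ref{th:unique});
\item $\mu\mapsto\lambda(\mu)$ is a decreasing bi-Lipschitz bijection of $\R$,
so the problem with $\lambda$ given is also uniquely solvable
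(Theorem \ref{th:mu}).
\end{itemize}
The only global assumption is the existence of a Lyapunov function, which also
fixes the growth allowed for $v$. For example, let $G$ be \emph{any} open
convex set, let $c\in G$, let $\sigma$ be bounded and let $M(x)$ be the
Lipschitz constant of $\psi(x,\cdot)$. Put
\begin{equation}\label{Gamma}
\Gamma(x)=2(f(x),x-c)+2M(x)|\tp\sigma(x)(x-c)|+\tr(\sigma\,\tp\sigma)(x).
\end{equation}
For bounded measurable $\psi(\cdot,0)$ and $g$, it is enough that
$\limsup_{|x|\to\infty}\Gamma(x)<0$. This allows bounded drifts, whereas the
assumptions of \cite{Ma} force $\Gamma(x)\le C-|x|^2/C$. The result becomes
false if $<$ is replaced by $\le$, and also if $\psi$ is allowed to grow like
$|z|^q$ for some $q>1$ (Remarks \ref{rem:sharp1} and \ref{rem:sharp2}). We also
show that $v$ is a viscosity solution of \eqref{PDE}, and that $\lambda$ and
$\mu$ are the values of two control problems with a boundary cost. Under a
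stronger Lyapunov inequality, which holds in the setting of \cite{Ma}, finite
horizon solutions converge to the ergodic one at an exponential rate.

We use the vanishing discount method of \cite{FHT}, but work directly with the
reflected process, without penalization and without removing the boundary term.
Three observations make this possible. First, a Lyapunov function with a
negative normal derivative controls the integral against $\der K$ in the same
way as the integral against $\der t$. Second, a local coupling gives a modulus
of continuity for $v$ up to the boundary, even for measurable $g$. Third, two
lower bounds survive the changes of measure which linearize $\psi$: one on the
overlap of transition probabilities, and one on the local time gained in unit
time. The former replaces the exponential coupling estimate of \cite{DHT,Ma},
which need not hold here. The latter allows us to invert $\lambda(\mu)$.

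Section 2 contains the hypotheses and the estimates on the forward process.
Section 3 solves the EBSDE when $\mu$ is given. Section 4 treats the boundary
ergodic cost and the applications. The three lemmas on the forward process are
proved in the Appendix.

\section{The forward SDE}

\subsection{General notation}

We write $(\cdot,\cdot)$ and $|\cdot|$ for the Euclidean product and norm, and
$B(x,r)$ for open balls. Gradients are row vectors. For probability measures,
$\|\nu-\nu'\|=\sup_E|\nu(E)-\nu'(E)|$. We work on the Wiener space, with its
augmented filtration $(\F_t)$. The spaces $\mathscr S^2$ and $\mathscr M^2$
consist of the progressively measurable processes with
$\E\sup_{t\le T}|Y_t|^2<\infty$ and $\E\int_0^T|Z_t|^2\der t<\infty$
respectively, for all $T$. Constants $C$ may change from line to line, and we
often drop the superscript $x$.

Let $O$ be a domain and $x\in\partial O$. Denote by $N_r(x)$ the set of unit
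vectors $n$ such that $B(x-rn,r)\cap O=\emptyset$, or equivalently
\begin{equation}\label{normal}
(x-y,n)\le\frac{|x-y|^2}{2r}\qquad\text{for all }y\in\overline O .
\end{equation}
The inward unit normals at $x$ are the elements of $N(x)=\bigcup_{r>0}N_r(x)$.
Consider the conditions:
\begin{itemize}
\item[(A)] there is $r>0$ such that $N(x)=N_r(x)\neq\emptyset$ for all
$x\in\partial O$;
\item[(B)] there is $\delta>0$ such that, for each $x\in\partial O$, some unit
vector $l_x$ satisfies $(l_x,n)\ge\delta$ for all
$y\in\partial O\cap B(x,\delta)$ and $n\in N(y)$.
\end{itemize}
Saisho \cite{Sa} proved that in a domain satisfying (A) and (B), and for
bounded Lipschitz coefficients, equation \eqref{SDE} has a pathwise unique
strong solution.

\subsection{Hypotheses}

\begin{hypo}\label{H1}
$G$ is a non-empty connected open set. Near each of its boundary points, it
coincides with a domain satisfying (A) and (B).
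\end{hypo}

Domains of class $\mathscr C^2$ satisfy this hypothesis. So does every open
convex set. Indeed, if $O$ is convex and $B(c,r)\subset O$, then (A) holds and
\begin{equation}\label{star}
(x-c,n)\le-r,\qquad x\in\partial O,\ n\in N(x),
\end{equation}
which gives (B), with $l_x=(c-x)/|c-x|$, when $O$ is bounded.

\begin{hypo}\label{H2}
$f$ and $\sigma$ are locally Lipschitz on $\R^d$, and $\sigma(x)$ is invertible
for each $x$. The functions $\psi$ and $g$ are Borel. There is a locally
Lipschitz $M:\R^d\to\R_+$ such that
\[
|\psi(x,z)-\psi(x,z')|\le M(x)|z-z'|.
\]
\end{hypo}

\begin{hypo}\label{H3}
There exist $V\in\mathscr C^2(\R^d)$, with $V\ge1$ and $V(x)\to\infty$ as
$|x|\to\infty$, a non-empty compact set $D\subset\G$ and constants $\eps,b>0$
such that
\begin{align}
\LL V+M|\nabla V\sigma|+\eps\frac{|\nabla V\sigma|^2}{V}
&\le-\eps(1+|\psi(\cdot,0)|)+b\one_D&&\text{on }\G,\label{L1}\\
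\nabla V(x)\,n&\le-\eps(1+|g(x)|)&&\text{for }x\in\partial G,\ n\in N(x).
\label{L2}
\end{align}
\end{hypo}

In particular $\psi(\cdot,0)$ and $g$ are locally bounded. The next hypothesis
is used only for the rate of convergence in Theorem \ref{th:time}.

\begin{hypo}\label{H4}
There exist $a,b_0>0$ such that $\LL V+M|\nabla V\sigma|\le a(b_0-V)$ on $\G$.
\end{hypo}

\begin{prop}\label{prop:ex}
Assume Hypothesis \ref{H2}, with $\sigma$ bounded. Suppose that either $G$ is
convex and $c\in G$, or $G$ is a $\mathscr C^2$ domain and \eqref{star} holds,
for some $c\in\R^d$ and $r>0$, at all boundary points outside a compact set.
Define $\Gamma$ by \eqref{Gamma}, and take limits as $|x|\to\infty$ in $\G$.
\begin{enumerate}
\item[(i)] If $\limsup\Gamma<0$ and $\psi(\cdot,0)$, $g$ are bounded, then
Hypothesis \ref{H3} holds with $V$ comparable to $1+|x|^2$.
\item[(ii)] If $\Gamma\to-\infty$ and $\psi(\cdot,0)$, $g$ have polynomial
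growth, then it holds with $V$ comparable to $1+|x|^{2q}$, for every large $q$.
\item[(iii)] If moreover $\limsup\Gamma(x)/|x|^2<0$, these functions satisfy
Hypothesis \ref{H4}.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V_1=1+|x-c|^2$ and $V=V_1^q$ with $q\ge1$. The left side of \eqref{L1} is
at most
\[
qV_1^{q-1}\big(\Gamma+(2(q-1)+4\eps q)\sup|\sigma|^2\big),
\]
and $\nabla V\,n\le-2qrV_1^{q-1}$ wherever \eqref{star} holds. Take $q=1$ in
case (i). In case (ii), take $q$ so large that $\psi(\cdot,0)$ and $g$ are
$O(V_1^{q-1})$. For convex $G$, all three claims follow by choosing $\eps$
small, and then $D$ and $b$ large.

In the $\mathscr C^2$ case we must correct \eqref{L2} on a compact part of
$\partial G$. Let $\phi$ be the signed distance to $\partial G$, positive in
$G$. Let $\chi\ge0$ be a smooth cutoff equal to $1$ on that compact part, with
compact support in the region where $\phi$ is $\mathscr C^2$. Then
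$\nabla(\chi\phi)n=\chi$ on $\partial G$, so it suffices to replace $V$ by
$V-C\chi\phi+C'$ with $C$ and $C'$ large.
\end{proof}

\begin{rema}
The assumptions of \cite{Ma} imply those of (i) and (iii) when $g$ is bounded.
If $\sigma=I$ and $M$ is constant, the bounded drift
$f(x)=-\theta x/\sqrt{1+|x|^2}$ falls under (ii) for every $\theta>M$. The
non-convex case includes all $\mathscr C^2$ domains with compact boundary.
\end{rema}

\subsection{Estimates on the reflected process}

A progressively measurable $\R^d$-valued process $\beta$ is \emph{admissible}
for $x$ if $|\beta_t|\le M(X^x_t)$. We denote by $\mathscr E^\beta$ the
stochastic exponential of $\int(\beta,\der W)$, and we set
\[
A_t=\int_0^t(1+|\psi(X_s,0)|)\der s+\int_0^t(1+|g(X_s)|)\der K_s,\qquad
p=1+2\eps,
\]
\[
\tau_k=\inf\{t\ge0:V(X_t)\ge k\},\qquad H=\inf\{t\ge0:X_t\in D\}.
\]

\begin{lemm}\label{lem:lyap}
Assume Hypotheses \ref{H1}--\ref{H3}. Equation \eqref{SDE} has a pathwise
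unique strong solution on $\R_+$, and $A_{T\wedge\tau_k}\in L^2(\Pb)$ for all
$T,k$. For admissible $\beta$, the process $\mathscr E^\beta$ is a martingale,
so it defines a probability $\Pb^\beta$ on each $\F_T$. There is a constant
$b'$ such that, for all $\alpha\ge0$, the processes
\begin{gather}
e^{-\alpha t}V(X_t)+\eps\int_0^te^{-\alpha s}\der A_s
-b\int_0^te^{-\alpha s}\one_D(X_s)\der s,\label{S1}\\
e^{-\alpha t}V(X_t)^p-b'\int_0^te^{-\alpha s}\one_D(X_s)\der s\label{S2}
\end{gather}
are $\Pb^\beta$-supermartingales.
\end{lemm}

\begin{proof}
See Appendix \ref{app:lyap}.
\end{proof}

By \eqref{S2}, the variables $V(X_S)$, for stopping times $S\le T$, are
uniformly integrable under $\Pb^\beta$, and
\begin{equation}\label{oT}
\E^\beta V(X_T)\le(V(x)^p+b'T)^{1/p}=o(T).
\end{equation}
Stop \eqref{S1} and \eqref{S2} at $H\wedge T$. Since $A_t\ge t$, H\"older's
inequality gives
\begin{equation}\label{hit}
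\E^\beta A_{H\wedge T}\le\frac{V(x)}{\eps},\qquad
\E^\beta[V(X_T)\one_{\{H>T\}}]\le V(x)\Big(\frac{V(x)}{\eps T}\Big)^{1-1/p}.
\end{equation}
We also use pathwise uniqueness in the following form, which we call
\emph{conditioning at time $t$}. When the path of $W$ on $[0,t]$ is frozen,
$(X_{t+\cdot},K_{t+\cdot}-K_t)$ is the solution started from $X_t$ and driven
by $W_{t+\cdot}-W_t$, and $\beta_{t+\cdot}$ is admissible for it.

\begin{lemm}\label{lem:coupling}
Assume Hypotheses \ref{H1}--\ref{H3}. For each $x_0\in\G$ there exist
$r\in(0,1/6]$ and $C$ with the following property. Let $x\ne y$ belong to
$\G\cap B(x_0,r)$, and let $\gamma:\R^d\to\R^d$ be locally Lipschitz with
$|\gamma|\le M$. On some filtered space there are a stopping time $S$ and two
solutions $(X,K)$, $(X',K')$ of \eqref{SDE} with drift $f+\sigma\gamma$,
started from $x$ and $y$ and driven by two Brownian motions of the filtration,
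such that:
\begin{enumerate}
\item $X$ and $X'$ stay in $B(x_0,1)$ up to $S$, and $K_S=K'_S=0$ if
$x_0\in G$;
\item on $\{X_S=X'_S\}$, we have $X=X'$ and $\der K=\der K'$ after $S$;
\item $\Pb(X_S\ne X'_S)+\E S\le C|x-y|$ and
$\E[K_S+K'_S]\le C|x-y|\log\frac1{|x-y|}$.
\end{enumerate}
\end{lemm}

\begin{proof}
See Appendix \ref{app:coupling}.
\end{proof}

\begin{lemm}\label{lem:overlap}
Assume Hypotheses \ref{H1}--\ref{H3}.
\begin{enumerate}
\item For each compact $D'\subset\G$ there is $\kappa\in(0,1)$ with the
following property. If $x,y\in D'$ and $\beta,\beta'$ are admissible for $x,y$,
then the law $\nu$ of $X_1^x$ under $\Pb^\beta$ and the law $\nu'$ of $X_1^y$
under $\Pb^{\beta'}$ satisfy
\begin{equation}\label{overlap}
\|\nu-\nu'\|\le1-\kappa .
\end{equation}
\item If $G\ne\R^d$, there are $c_1,c_2,C>0$ such that, for all $x$, $T$ and
admissible $\beta$,
\begin{equation}\label{Kbound}
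c_1T-CV(x)\le\E^\beta K_T^x\le c_2T+CV(x).
\end{equation}
\end{enumerate}
\end{lemm}

\begin{proof}
See Appendix \ref{app:overlap}.
\end{proof}

\section{The ergodic BSDE}

Throughout this section Hypotheses \ref{H1}--\ref{H3} hold and $\mu$ is fixed.
In a solution $(Y,Z)$ of a BSDE, $Y$ is continuous and adapted, and $Z$ is
progressively measurable with $\int_0^T|Z_t|^2\der t<\infty$ a.s.\ for all $T$.
The solution is \emph{$V$-bounded} if $|Y_t|\le CV(X_t)$ for all $t$, with a
deterministic $C$. We denote by $\BV$ the space of Borel functions $h$ on $\G$
with $\|h\|_V:=\sup|h|/V<\infty$. A \emph{Markovian solution} of \eqref{EBSDE}
is a triple $(v,\lambda,\mu)$, with $v\in\BV$, such that for each $x\in\G$ the
equation has a solution with $Y^x_t=v(X_t^x)$ a.s.\ for each $t$.

We linearize $\psi$ as in \cite{BH,FHT}. Write
$\psi(x,z)-\psi(x,z')=(z-z')\Upsilon(x,z,z')$, where
\[
\Upsilon(x,z,z')=\frac{\psi(x,z)-\psi(x,z')}{|z-z'|^2}\,\tp(z-z')
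\quad\text{if }z\ne z',\qquad\Upsilon(x,z,z)=0 .
\]
Then $|\Upsilon(x,z,z')|\le M(x)$. Suppose that $\widetilde Y$ is $V$-bounded
and
\[
-\der\widetilde Y_t=\der\Lambda_t+(\widetilde Z_t\beta_t
-\alpha\widetilde Y_t)\der t-\widetilde Z_t\der W_t,
\]
with $\beta$ admissible and $|\der\Lambda|\le C(\der A+V(X)\der t)$. Under
$\Pb^\beta$, the process
$e^{-\alpha t}\widetilde Y_t+\int_0^te^{-\alpha s}\der\Lambda_s$ is a local
martingale, of class (D) on bounded intervals by Lemma \ref{lem:lyap}. Hence,
for bounded stopping times $S\le S'$,
\begin{equation}\label{rep}
e^{-\alpha S}\widetilde Y_S=\E^\beta\Big[e^{-\alpha S'}\widetilde Y_{S'}
+\int_S^{S'}e^{-\alpha s}\der\Lambda_s\,\Big|\,\F_S\Big].
\end{equation}
We apply this to one solution, with $\beta=\Upsilon(X,Z,0)$, and to the
difference of two solutions, with $\beta=\Upsilon(X,Z,Z')$. We put
\[
\Lambda^\mu_t=\int_0^t\psi(X_s,0)\der s+\int_0^t[g(X_s)-\mu]\der K_s,
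\qquad\text{so that }|\der\Lambda^\mu|\le(1+|\mu|)\der A .
\]

Consider first the equation
\begin{equation}\label{BSDE}
-\der Y_t=[\psi(X_t^x,Z_t)-\alpha Y_t]\der t+[g(X_t^x)-\mu]\der K_t^x
-Z_t\der W_t .
\end{equation}

\begin{lemm}\label{lem:bsde}
\begin{enumerate}
\item[(i)] Let $\alpha=0$, $T<\infty$ and $h\in\BV$. Then \eqref{BSDE} has a
unique $V$-bounded solution on $[0,T]$ with $Y_T=h(X_T^x)$. The function
$\TT_Th(x):=Y_0$ belongs to $\BV$, and $Y_t=\TT_{T-t}h(X_t^x)$ a.s.\ for each
$t$.
\item[(ii)] Let $\alpha>0$. Then \eqref{BSDE} has a unique $V$-bounded solution
on $\R_+$. The function $v^\alpha(x):=Y_0$ is Borel,
$|v^\alpha|\le C(V+1/\alpha)$ with $C$ independent of $\alpha$, and
$Y_t=v^\alpha(X_t^x)$ a.s.\ for each $t$.
\end{enumerate}
\end{lemm}

\begin{proof}
Uniqueness follows from \eqref{rep} for a difference of solutions, together
with \eqref{oT} in case (ii).

For existence we treat both cases at once, with $T=\infty$ and $h=0$ in case
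(ii). Let $\theta=\int_0^Te^{-\alpha s}\der s<\infty$. For $k>V(x)$ let
$S_k=T\wedge k\wedge\tau_k$. Up to $S_k$, the driver is uniformly Lipschitz and
the data are square integrable. The theorem of Pardoux and Peng \cite{PP},
applied to the unknown $Y+\int_0^\cdot(g-\mu)\der K$, gives a square integrable
solution $(Y^k,Z^k)$ on $[0,S_k]$ with terminal value $h(X_{S_k})$. Formula
\eqref{rep} is valid for it, because $\beta$ is bounded up to $S_k$. With
\eqref{S1} we obtain
\begin{equation}\label{apriori}
|Y^k_t|\le C(V(X_t)+\theta),\qquad t\le S_k,
\end{equation}
where $C$ depends only on $\eps$, $b$, $\mu$ and $\|h\|_V$.

Let $j>k$. At time $S_k$, the difference $Y^j-Y^k$ is bounded by
$C(k+\theta)$, and it vanishes on $\{S_k=T\}$. On $\{S_k<T\}$, either
$S_k=k<T$ or $V(X_{S_k})=k$. So \eqref{rep} and \eqref{S2} give, for
$t\le S_k$,
\[
|Y_t^j-Y_t^k|\le C(k+\theta)\Big(e^{-\alpha(k-t)}\one_{\{k<T\}}
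+\frac{V(X_t)^p+b'\theta}{k^p}\Big).
\]
Since $p>1$, the sequence $Y^k$ converges uniformly in $(t,\omega)$ on
$[0,S_m]$, for each $m$. It\^o's formula for $|Y^j-Y^k|^2$ then shows that
$Z^k\one_{[0,S_m]}$ is Cauchy in $\mathscr M^2$. The limit is a solution and
satisfies \eqref{apriori}.

The Picard iterates which define $Y^k$ depend measurably on $x$, so
$x\mapsto Y_0$ is Borel. After conditioning at time $t$, the pair
$(Y_{t+\cdot},Z_{t+\cdot})$ is a $V$-bounded solution of the problem started
from $X_t$ with horizon $T-t$. Uniqueness identifies $Y_t$.
\end{proof}

The next lemma takes the place of the gradient estimates of \cite{DHT,Ma}.

\begin{lemm}\label{lem:reg}
Let $\|w\|_V+\|\chi\|_V\le C_0$. Suppose that for each $x\in\G$ the equation
\[
-\der Y^x_t=[\psi(X^x_t,Z^x_t)-\chi(X^x_t)]\der t+[g(X^x_t)-\mu]\der K^x_t
-Z^x_t\der W_t,\qquad t\ge0,
\]
has a solution with $Y_t^x=w(X_t^x)$ a.s.\ for each $t$. Then there is a Borel
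function $\zeta$ such that $Z^x=\zeta(X^x)$, $\der t\otimes\der\Pb$-a.e., for
all $x$. Moreover each $x_0\in\G$ has a neighbourhood in $\G$ on which
\begin{equation}\label{modulus}
|w(x)-w(y)|\le C|x-y|\log\frac1{|x-y|}.
\end{equation}
The neighbourhood and $C$ depend on $w$ and $\chi$ only through $C_0$. The
logarithm can be omitted if $x_0\in G$ or if $g\equiv\mu$.
\end{lemm}

\begin{proof}
\textbf{Step 1: the function $\zeta$.} The integral $I_t^x=\int_0^tZ^x_s\der s$
is the covariation of $Y^x$ and $W$. It is therefore the limit in probability
of the sums
$\sum_i(w(X_{t_{i+1}}^x)-w(X_{t_i}^x))\,\tp(W_{t_{i+1}}-W_{t_i})$.
Consequently the law of $(I^x_{1/k})_{k\ge1}$ is a measurable function of $x$,
and its value at the point $X_t^x$ is the conditional law of
$(I^x_{t+1/k}-I_t^x)_{k\ge1}$ given $\F_t$. By Blumenthal's law, each component
of $\limsup_kkI^x_{1/k}$ is a.s.\ constant. Let $\zeta(x)$ be the vector of
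these constants, with infinite values replaced by $0$. Then $\zeta$ is Borel,
and $Z^x=\zeta(X^x)$ a.e.\ by Lebesgue's differentiation theorem and Fubini's
theorem.

\textbf{Step 2: reduction to Lipschitz drifts.} Let
$\gamma(x)=\Upsilon(x,\zeta(x),0)$, and write $\E^\gamma$ for $\E^\beta$ with
$\beta=\gamma(X)$. For a stopping time $S\le1$, put
\[
\xi^x_S=w(X_1^x)+\Lambda_1^\mu-\Lambda^\mu_S-\int_S^1\chi(X_s^x)\der s .
\]
By continuity $Y^x$ is $V$-bounded, so \eqref{rep} gives
$w(x)=\E^\gamma\xi_0^x$. By \eqref{S1}, for every admissible $\beta$,
\begin{equation}\label{tail}
\E^\beta\big[\,|\xi^x_S|\,\big|\,\F_S\big]\le CV(X^x_S).
\end{equation}

Fix $x\neq y$ in the neighbourhood of $x_0$ given by Lemma \ref{lem:coupling}.
Let $m$ be the sum of the expected occupation measures of $X^x$ and $X^y$ on
$[0,1]$ under $\Pb$. Write $\gamma=M\widehat\gamma$ with
$|\widehat\gamma|\le1$. Choose Lipschitz functions $\widehat\gamma_j$ with
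$|\widehat\gamma_j|\le1$ and $\widehat\gamma_j\to\widehat\gamma$ in $L^2(m)$,
and set $\gamma_j=M\widehat\gamma_j$. We claim that
\begin{equation}\label{approx}
\E^{\gamma_j}\xi_0^x\to w(x),\qquad\E^{\gamma_j}\xi_0^y\to w(y).
\end{equation}
Indeed, let $k>V(x)$ and $R_k=\xi^x_{\tau_k}\one_{\{\tau_k\le1\}}$. By
\eqref{tail} and \eqref{S2}, $\E^\beta|R_k|\le Ck^{1-p}$ uniformly in $\beta$.
The variable $\xi^x_0-R_k$ is $\F_{1\wedge\tau_k}$-measurable and belongs to
$L^2(\Pb)$. On this $\sigma$-field, the densities of $\Pb^{\gamma_j}$ converge
in probability to that of $\Pb^\gamma$ and are bounded in $L^4(\Pb)$, so they
converge in $L^2(\Pb)$. Letting $j\to\infty$ and then $k\to\infty$ proves
\eqref{approx}.

\textbf{Step 3: coupling.} Apply Lemma \ref{lem:coupling} to $\gamma_j$, and
let $\xi$, $\xi'$ be the above functionals of the two coupled solutions. By
uniqueness in law,
$\E^{\gamma_j}\xi_0^x-\E^{\gamma_j}\xi_0^y=\E[\xi_0-\xi'_0]$. Split both
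functionals at $S\wedge1$. The parts before this time contribute at most
\[
C\,\E S+\sup_{\partial G\cap B(x_0,1)}|g-\mu|\;\E[K_S+K_S'] .
\]
The remaining parts $\xi_{S\wedge1}$ and $\xi'_{S\wedge1}$ are equal on the
event $\{S\le1,\,X_S=X'_S\}$, which belongs to $\F_{S\wedge1}$. Its complement
has probability at most $C|x-y|$. Inequality \eqref{tail} comes from It\^o's
formula, so it also holds in the filtration of the coupling. Since both
processes are in $B(x_0,1)$ at time $S\wedge1$, the remaining parts contribute
at most $C|x-y|$. These bounds do not depend on $j$, and we conclude by
\eqref{approx}.
\end{proof}

\begin{lemm}\label{lem:osc}
There exist a constant $C$ and real numbers $m_\alpha$ such that, for all
$\alpha\in(0,1]$,
\[
|\alpha m_\alpha|\le C,\qquad|v^\alpha-m_\alpha|\le CV .
\]
\end{lemm}

\begin{proof}
Lemma \ref{lem:reg} with $\chi=\alpha v^\alpha$ shows that $v^\alpha$ is
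continuous. In particular $Y=v^\alpha(X)$ holds at all times simultaneously.
Set
\[
m_\alpha=\tfrac12\big(\max_Dv^\alpha+\min_Dv^\alpha\big),\qquad
w=v^\alpha-m_\alpha,\qquad\omega=\max_D|w| .
\]
Below, $C$ does not depend on $\alpha$. Lemma \ref{lem:bsde} gives
$|\alpha m_\alpha|\le C$. Hence \eqref{rep} applies to $w(X)$ with
$\der\Lambda=\der\Lambda^\mu-\alpha m_\alpha\der t$, and
$|\der\Lambda|\le C\der A$. Between $0$ and $H\wedge T$ it yields
\[
|w(x)|\le\omega+\|w\|_V\E^\beta[V(X_T)\one_{\{H>T\}}]
+C\,\E^\beta A_{H\wedge T}.
\]
Letting $T\to\infty$ and using \eqref{hit}, we get $|w|\le\omega+CV$.

It remains to bound $\omega$. Write $w=w_1+w_2$ with $|w_1|\le\omega$ and
$|w_2|\le CV$. Choose $x,y\in D$ with $w(x)=\omega=-w(y)$. Apply \eqref{rep} on
$[0,1]$ from each of these points, and let $\nu,\nu'$ be the corresponding laws
of $X_1$. By \eqref{S1} and \eqref{overlap},
\[
2\omega\le\Big|\int w_1\,\der(\nu-\nu')\Big|+C\le2(1-\kappa)\omega+C .
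\]
Thus $\omega\le C/(2\kappa)$.
\end{proof}

\begin{theo}[Existence]\label{th:exist}
Assume Hypotheses \ref{H1}--\ref{H3}. For every $\mu\in\R$, EBSDE \eqref{EBSDE}
has a Markovian solution $(v,\lambda,\mu)$, and $Z^x=\zeta(X^x)$ for a Borel
function $\zeta$. The function $v$ satisfies \eqref{modulus} locally in $\G$.
It is locally Lipschitz in $G$, and locally Lipschitz in $\G$ if $g\equiv\mu$.
\end{theo}

\begin{proof}
By Lemma \ref{lem:osc}, the functions $w^\alpha=v^\alpha-m_\alpha$ and
$\chi^\alpha=\alpha w^\alpha+\alpha m_\alpha$ are bounded in $\BV$. By Lemma
\ref{lem:reg}, the $w^\alpha$ are locally equicontinuous. So, along a sequence
$\alpha_j\to0$, we have $\alpha_jm_{\alpha_j}\to\lambda$ and
$w^{\alpha_j}\to v\in\BV$ locally uniformly. Then $\chi^{\alpha_j}\to\lambda$
locally uniformly as well.

Fix $x$, $T$ and $k>V(x)$, and let $Z^j$ be the second component of the
solution with discount $\alpha_j$. The boundary terms cancel in the equation
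for $(w^{\alpha_j}-w^{\alpha_i})(X)$. It\^o's formula for its square gives
\[
\E\int_0^{T\wedge\tau_k}|Z^j_s-Z^i_s|^2\der s\le C_{T,k}\sup_{\G\cap\{V\le k\}}
\big(|w^{\alpha_j}-w^{\alpha_i}|^2+|\chi^{\alpha_j}-\chi^{\alpha_i}|^2\big).
\]
We can therefore pass to the limit in the equation on each interval
$[0,T\wedge\tau_k]$. This gives a solution of \eqref{EBSDE} with $Y^x=v(X^x)$.
The other assertions follow from Lemma \ref{lem:reg} with $\chi=\lambda$.
\end{proof}

\begin{theo}[Uniqueness]\label{th:unique}
Assume Hypotheses \ref{H1}--\ref{H3} and fix $\mu$.
\begin{enumerate}
\item All $V$-bounded solutions of \eqref{EBSDE}, Markovian or not and from any
starting point, have the same constant $\lambda$. We denote it by
$\lambda(\mu)$.
\item If $(v,\lambda,\mu)$ and $(v',\lambda,\mu)$ are Markovian solutions, then
$v-v'$ is constant and the processes $Z^x$ coincide.
\end{enumerate}
\end{theo}

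\begin{proof}
Take two $V$-bounded solutions from the same point $x$, with constants
$(\lambda,\mu)$ and $(\lambda',\mu')$. We allow $\mu'\ne\mu$ for later use.
Formula \eqref{rep} for their difference and \eqref{oT} give
\begin{equation}\label{compare}
(\lambda-\lambda')T+(\mu-\mu')\E^\beta K_T^x
=\E^\beta[Y_T-Y_T']-(Y_0-Y_0')=o(T).
\end{equation}
If $\mu=\mu'$, then $\lambda=\lambda'$. Comparison with the solution of Theorem
\ref{th:exist} proves the first claim.

For the second, $u=v-v'$ is continuous by Lemma \ref{lem:reg}. By \eqref{rep},
for each $x$ there is an admissible $\beta$ such that $u(x)=\E^\beta u(X_S^x)$
for all bounded stopping times $S$. Take $S=H\wedge T$ and let $T\to\infty$. By
\eqref{hit}, $\min_Du\le u\le\max_Du$ on $\G$. Now take $S=1$ and starting
points in $D$. By \eqref{overlap},
\[
\osc_Du\le(1-\kappa)\osc_{\G}u=(1-\kappa)\osc_Du .
\]
So $u$ is constant, and the martingale parts of the two solutions agree.
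\end{proof}

\begin{rema}
The second claim does not extend to non-Markovian solutions: when $\psi=0$, any
bounded martingale can be added to $Y$.
\end{rema}

\section{The boundary ergodic cost and applications}

\subsection{The ergodic BSDE with $\lambda$ given}

Following the strategy of \cite{Ri}, we find $\mu$ by inverting the map
$\lambda(\cdot)$.

\begin{theo}\label{th:mu}
Assume Hypotheses \ref{H1}--\ref{H3} and $G\ne\R^d$. With the constants of
\eqref{Kbound},
\[
c_1(\mu-\mu')\le\lambda(\mu')-\lambda(\mu)\le c_2(\mu-\mu'),\qquad\mu'<\mu .
\]
Consequently, for every $\lambda\in\R$ there is exactly one $\mu$ for which
\eqref{EBSDE} has a $V$-bounded solution. For this $\mu$ there is a Markovian
solution, and $v$ is unique up to a constant.
\end{theo}

\begin{proof}
Divide \eqref{compare} by $T$, use \eqref{Kbound} and let $T\to\infty$. The
resulting inequalities show that $\lambda(\cdot)$ is a bijection of $\R$. The
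rest follows from Theorems \ref{th:exist} and \ref{th:unique}.
\end{proof}

\begin{coro}\label{cor:convex}
Let $G\ne\R^d$ be a non-empty open convex set. Assume Hypothesis \ref{H2}, with
$\sigma$ and $M$ bounded, and one of the following:
\begin{enumerate}
\item[(i)] $\limsup\Gamma<0$, and $\psi(\cdot,0)$ and $g$ are bounded;
\item[(ii)] $\Gamma\to-\infty$, and $\psi(\cdot,0)$ and $g$ have polynomial
growth.
\end{enumerate}
Whichever of $\lambda$ and $\mu$ is given, \eqref{EBSDE} has a Markovian
solution with $(Y^x,Z^x)\in\mathscr S^2\times\mathscr M^2$, where $v$ has at
most quadratic growth in case (i) and polynomial growth in case (ii). In this
growth class the other constant is unique, and $v$ is unique up to a constant.
\end{coro}

\begin{proof}
By Proposition \ref{prop:ex} and the preceding theorems, only the integrability
remains to be checked. It\^o's formula and \eqref{star} give
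\[
|X_t-c|^2+2rK_t\le|x-c|^2+Ct+2\int_0^t(X_s-c,\sigma(X_s)\der W_s).
\]
By the BDG inequality, $\sup_{t\le T}|X_t|$ and $K_T$ have moments of all
orders. Hence so do $\sup_{t\le T}|Y_t|$ and $A_T$. It\^o's formula for $Y^2$,
with a localization, then gives $Z\in\mathscr M^2$.
\end{proof}

With $g\equiv\mu$, case (i) and the regularity in Theorem \ref{th:exist}
contain Theorems 4.4 and 4.5 of \cite{Ma}.

\begin{rema}[The threshold is sharp]\label{rem:sharp1}
Let $G=(0,\infty)$, $\sigma=1$ and $g=0$. For a constant $M\ge0$ and a bounded
continuous function $h$, let
\[
f(x)=-M-\frac1{2(1+|x|)},\qquad\psi(x,z)=Mz+h(x).
\]
Then $\Gamma(x)\to0$ as $x\to+\infty$. For all $\lambda,\mu$, problem
\eqref{PDE} has a classical solution $v_0$, given by
\[
v_0'(x)=(1+x)\Big(\mu+2\int_0^x\frac{\lambda-h(s)}{1+s}\der s\Big),
\]
and $v_0(X^x)$ solves \eqref{EBSDE}. If $v$ is continuous and $v(X^x)$ also
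solves it, then $(v-v_0)(X^0)$ is a local martingale after the change of
measure with $\beta\equiv M$. Stopping it when $X^0$ reaches a given point
shows that $v-v_0$ is constant.

For $h(x)=1/\log(e+x)$, the above integral tends to $+\infty$ or to $-\infty$,
whatever $\lambda$ is. So no continuous solution has at most quadratic growth.
For $h=0$ and $\lambda=0$, the function $\mu(1+x)^2/2$ is a solution for every
$\mu$, so $\mu$ is not unique.
\end{rema}

\subsection{Large time behaviour}

The next result extends to unbounded domains the rate obtained in \cite{HM}.
Its proof is the weighted seminorm argument of Hairer and Mattingly \cite{HaM},
applied after linearization. That argument has been used for other nonlinear
operators in \cite{SSO,ZZ}.

\begin{theo}\label{th:time}
Assume Hypotheses \ref{H1}--\ref{H3}. Let $(v,\lambda,\mu)$ be a Markovian
solution and $h\in\BV$. Then $\TT_Th(x)/T\to\lambda$ for every $x$. If
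Hypothesis \ref{H4} also holds, there are $C,\eta>0$, independent of $h$, and a
number $m_\infty$ such that
\[
|\TT_Th(x)-\lambda T-v(x)-m_\infty|\le C\|h-v\|_V\,V(x)\,e^{-\eta T},
\qquad x\in\G,\ T\ge0 .
\]
\end{theo}

\begin{proof}
Let $u_t=\TT_th-\lambda t-v$. By Lemma \ref{lem:bsde} and \eqref{rep}, for all
$t,s,x$ there is an admissible $\beta$ such that
\begin{equation}\label{uts}
u_{t+s}(x)=\E^\beta u_t(X_s^x).
\end{equation}
Taking $t=0$ and using \eqref{oT} proves the first claim.

Under Hypothesis \ref{H4}, It\^o's formula gives
$\E^\beta V(X_s^x)\le e^{-as}V(x)+b_0$. Let $R=4b_0/(1-e^{-a})$, let $\kappa$
correspond to $\G\cap\{V\le R\}$ in Lemma \ref{lem:overlap}, and let
$\delta=\kappa/(2b_0)$. Define
\[
[u]=\sup_{x,y\in\G}\frac{|u(x)-u(y)|}{2+\delta V(x)+\delta V(y)},\qquad
m_k=\sup_{\G}\big(u_k-[u_k](1+\delta V)\big).
\]
Then $|u_k-m_k|\le[u_k](1+\delta V)$. Put $\Sigma=V(x)+V(y)$. By \eqref{uts}
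with $s=1$, and with $\nu,\nu'$ the two laws of $X_1$,
\[
|u_{k+1}(x)-u_{k+1}(y)|\le[u_k]\big(2\|\nu-\nu'\|+\delta e^{-a}\Sigma
+2\delta b_0\big).
\]
If $\Sigma\le R$, the last factor is at most $2-\kappa+\delta e^{-a}\Sigma$. If
$\Sigma>R$, it is at most $2+\frac12\delta(1+e^{-a})\Sigma$. In both cases it
is at most $e^{-\eta}(2+\delta\Sigma)$, for a fixed $\eta>0$. Hence
$[u_k]\le e^{-\eta k}[u_0]\le e^{-\eta k}\|h-v\|_V/\delta$. Using \eqref{uts}
again,
\[
|u_T(x)-m_k|\le C\|h-v\|_V\,V(x)\,e^{-\eta k}\qquad\text{for all }T\ge k .
\]
At a fixed point $x$, this gives $|m_j-m_k|\le C\|h-v\|_Ve^{-\eta k}$ for
$j\ge k$. We conclude with $m_\infty=\lim m_k$ and $k=\lfloor T\rfloor$.
\end{proof}

\subsection{Probabilistic interpretation of the elliptic PDE}

A continuous function $v$ is a viscosity subsolution of \eqref{PDE} if the
following holds. Whenever $\varphi\in\mathscr C^2(\R^d)$ and $v-\varphi$ has a
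local maximum relative to $\G$ at $x$, either
$\LL\varphi(x)+\psi(x,\nabla\varphi(x)\sigma(x))\ge\lambda$, or
$x\in\partial G$ and $\nabla\varphi(x)n+g(x)\ge\mu$ for some $n\in N(x)$.
Supersolutions are defined with local minima and the reverse inequalities. A
solution is both.

\begin{theo}\label{th:visc}
Assume Hypotheses \ref{H1}--\ref{H3}, with $\psi$ and $g$ continuous. If
$(v,\lambda,\mu)$ is a Markovian solution of \eqref{EBSDE}, then $v$ is a
viscosity solution of \eqref{PDE}.
\end{theo}

\begin{proof}
We use the usual comparison argument (see \cite{PZ}). Suppose that the
subsolution property fails at $x$, and normalize $\varphi(x)=v(x)$. By
\eqref{normal} and (A), the graph of $N$ is closed. So there is $\delta>0$ such
that, on $\G\cap B(x,2\delta)$, we have $\varphi\ge v$ and
$\LL\varphi+\psi(\cdot,\nabla\varphi\sigma)\le\lambda-\delta$, and
$\nabla\varphi\,n+g\le\mu$ for all normals at boundary points.

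Let $S$ be the minimum of $1$ and the exit time of $X^x$ from $B(x,\delta)$.
With $\beta=\Upsilon(X,(\nabla\varphi\sigma)(X),Z)$, It\^o's formula gives on
$[0,S]$
\[
\der(\varphi-v)(X_t)\le-\delta\,\der t
+\big((\nabla\varphi\sigma)(X_t)-Z_t\big)(\der W_t-\beta_t\der t).
\]
Thus $(\varphi-v)(X_{t\wedge S})+\delta(t\wedge S)$ is a non-negative local
$\Pb^\beta$-supermartingale starting from $0$. It vanishes identically, which
contradicts $S>0$. The supersolution property is symmetric.
\end{proof}

\begin{rema}[Superlinear growth in $z$ cannot be allowed]\label{rem:sharp2}
Let $q>1$, $G=(0,\infty)$, $\sigma=1$, $f(x)=-x$ and
$\psi(x,z)=\chi(x)(k+|z|^q)$. Here $\chi$ is smooth and bounded, equal to $1$
on $[1,2]$ and to $-1$ on $[3,4]$. We claim that for large $k$ there is no
viscosity solution, for any $\lambda$, $\mu$ and $g$.

We use barriers which blow up, as in \cite{LL}. Choose $s>0$ with
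$(s+1)q>s+2$. Let $\varphi(x)=[(x-1)(2-x)]^{-s}$ on $(1,2)$ and
$\varphi(x)=[(x-3)(4-x)]^{-s}$ on $(3,4)$. Then
$|\varphi'|^q-|\LL\varphi|\ge-C$, with $C$ independent of $k$. If $v$ is a
solution, $v+\varphi$ has a minimum in $(1,2)$, where the supersolution
inequality gives $\lambda\ge k-C$. Likewise $v-\varphi$ has a maximum in
$(3,4)$, which gives $\lambda\le C-k$. This is impossible for $k>C$.
\end{rema}

\subsection{Optimal ergodic control}

Let $U$ be a separable metric space. Let $L:\G\times U\to\R$ and
$R:\G\times U\to\R^d$ be Borel in $x$ and continuous in $u$, with
$|R(x,u)|\le M(x)$. Set
\[
\psi(x,z)=\inf_{u\in U}\{L(x,u)+zR(x,u)\}.
\]
A control $\rho$ is a progressively measurable $U$-valued process. We write
$\E^\rho$ for $\E^\beta$ with $\beta_t=R(X^x_t,\rho_t)$. As in \cite{Ri}, the
cost per unit of time and the cost per unit of local time are
\begin{align*}
I(x,\rho)&=\limsup_{T\to\infty}\frac1T\,\E^\rho\Big[\int_0^TL(X_s^x,\rho_s)
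\der s+\int_0^T[g(X_s^x)-\mu]\der K_s^x\Big],\\
J(x,\rho)&=\limsup_{T\to\infty}\frac1{\E^\rho K_T^x}\,\E^\rho\Big[\int_0^T
[L(X_s^x,\rho_s)-\lambda]\der s+\int_0^Tg(X_s^x)\der K_s^x\Big].
\end{align*}

\begin{theo}\label{th:control}
Assume $G\ne\R^d$ and Hypotheses \ref{H1}--\ref{H3}, with $\sup_u|L(\cdot,u)|$
in place of $|\psi(\cdot,0)|$ in \eqref{L1}. Let $(v,\lambda,\mu)$ be a
Markovian solution. Then, for every $x\in\G$,
\[
\inf_\rho I(x,\rho)=\lambda,\qquad\inf_\rho J(x,\rho)=\mu,
\]
and the infima may be restricted to feedback controls. A control which attains
the infimum defining $\psi(X_t^x,Z_t^x)$, $\der t\otimes\der\Pb$-a.e., is
optimal for both problems.
\end{theo}

\begin{proof}
Let $\Delta_t=L(X_t,\rho_t)+Z_tR(X_t,\rho_t)-\psi(X_t,Z_t)\ge0$ and
\[
\Xi_t=\int_0^t[L(X_s,\rho_s)-\lambda]\der s+\int_0^t[g(X_s)-\mu]\der K_s .
\]
Then $I-\lambda=\limsup\E^\rho\Xi_T/T$ and
$J-\mu=\limsup\E^\rho\Xi_T/\E^\rho K_T$. By \eqref{EBSDE},
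\[
\der(v(X_t)+\Xi_t)=\Delta_t\der t+Z_t(\der W_t-\beta_t\der t),
\]
and $v(X)+\Xi$ is of class (D) on bounded intervals under $\Pb^\beta$. With
\eqref{oT}, we get $\liminf\E^\rho\Xi_T/T\ge0$. Hence $I\ge\lambda$, and
$J\ge\mu$ by \eqref{Kbound}.

If $\Delta\le\delta$, the same argument gives $I\le\lambda+\delta$ and
$J\le\mu+\delta/c_1$. The case $\delta=0$ is the last assertion. For
$\delta>0$, a feedback with $\Delta\le\delta$ is obtained by choosing at each
$x$ the first term $u$ of a fixed dense sequence in $U$ such that
$L(x,u)+\zeta(x)R(x,u)\le\psi(x,\zeta(x))+\delta$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:lyap}}\label{app:lyap}

We start with a local construction which is used in all three appendices. The
exponential weight in it is a device of Lions and Sznitman \cite{LS}.

Fix $x_0\in\G$. There exist $r_0\in(0,1)$ and $\ell\in\R^d$, with
$|\ell|r_0\le1/8$, such that on $O=\G\cap\overline{B(x_0,r_0)}$,
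\begin{equation}\label{ell}
(\ell,n)\ge1,\qquad(x-y,n)\le(\ell,n)|x-y|^2,\qquad
x\in O\cap\partial G,\ n\in N(x),\ y\in O .
\end{equation}
Indeed, if $x_0\in\partial G$, take for $\ell$ a large multiple of the vector
in (B), use \eqref{normal}, and then take $r_0$ small. If $x_0\in G$, take
$\ell=0$ and $O\subset G$. Put
\[
\Phi(x,y)=e^{-(\ell,\,x+y-2x_0)}|x-y| .
\]
On $O\times O$ the exponential factor lies in $[1/2,2]$. By \eqref{ell}, for
$x\ne y$ the derivatives of $\Phi$ along inward normals, in either variable,
are non-positive. So the reflection terms in It\^o's formula for $\Phi$, or for
the smooth function $\Phi^2$, are non-positive. In particular, if a solution
started from $x$ stays in $O$ up to a stopping time $S$, then It\^o's formula
for $\Phi(X,x)^2$ gives
\begin{equation}\label{exit}
\E|X_S-x|^2\le C\,\E S .
\end{equation}
Here $C$ depends on the coefficients only through their bounds on $O$.

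Now fix $k$. By compactness there is $r>0$ such that every ball $B(x,2r)$
centred in $\G\cap\{V\le k\}$ lies in one of finitely many neighbourhoods as
above. After a cutoff of the coefficients, Saisho's theorem gives a unique
strong solution up to the exit from $B(x,r)$, and we restart from the exit
point. By \eqref{exit}, each step lasts at least a fixed time with conditional
probability at least $1/2$. So the steps do not accumulate before $\tau_k$, and
there is a unique solution up to $\lim_k\tau_k$.

Up to $\tau_k$ the process $\beta$ is bounded, so
$\Q_k=\mathscr E^\beta_{T\wedge\tau_k}\Pb$ is a probability. Note that
\[
\LL(V^p)+M|\nabla(V^p)\sigma|=pV^{p-1}\Big(\LL V+M|\nabla V\sigma|
+\eps\frac{|\nabla V\sigma|^2}V\Big)\le b'\one_D,\qquad b'=pb\max_DV^{p-1}.
\]
By It\^o's formula, \eqref{L1} and \eqref{L2}, the processes \eqref{S1} and
\eqref{S2} stopped at $T\wedge\tau_k$ are $\Q_k$-supermartingales. Hence
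\begin{equation}\label{nonexpl}
\Q_k(\tau_k\le T)\le\frac{V(x)+bT}k .
\end{equation}
For $\beta=0$ this excludes explosion. For general $\beta$ it gives
$\E[\mathscr E_T^\beta\one_{\{\tau_k>T\}}]\to1$, so $\mathscr E^\beta$ is a
martingale. Both processes are bounded below on $[0,T]$, so Fatou's lemma
removes the stopping. Finally,
\[
\eps A_{T\wedge\tau_k}\le V(x)+bT
+\int_0^{T\wedge\tau_k}(\nabla V\sigma)(X_s)\der W_s\in L^2(\Pb).
\]
\qed

\section{Proof of Lemma \ref{lem:coupling}}\label{app:coupling}

We use the coupling by reflection of Lindvall and Rogers \cite{LR}, applied to
a constant part of the noise as in Priola and Wang \cite{PW}. Keep the notation
of Appendix \ref{app:lyap}. Choose $\eta>0$ with
$\sigma\,\tp\sigma\ge2\eta^2I$ on $\overline{B(x_0,r_0)}$. Then
$\sigma_0=(\sigma\,\tp\sigma-\eta^2I)^{1/2}$ is Lipschitz on this ball. Let
$r_1\le r_0/3$ be a constant to be fixed below, let $r=r_1/2$, and let
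$\widetilde f=f+\sigma\gamma$.

\textbf{Step 1: construction.} With independent Brownian motions $W^1,W^2$ and
$e=(X-X')/|X-X'|$, consider the system
\begin{align*}
\der X&=\widetilde f(X)\der t+\eta\,\der W^1+\sigma_0(X)\der W^2+n\,\der K,
&X_0&=x,\\
\der X'&=\widetilde f(X')\der t+\eta(I-2e\,\tp e)\der W^1
+\sigma_0(X')\der W^2+n'\der K',&X_0'&=y.
\end{align*}
Near $(x_0,x_0)$ this is a reflected equation in $G_0\times G_0$, where $G_0$
satisfies (A) and (B) and coincides with $G$ near $x_0$. The normals of this
product at $(x_1,x_2)$ are the unit vectors $(a_1n_1,a_2n_2)$ with $a_i\ge0$
and $n_i\in N(x_i)$, where the $i$-th component is $0$ if $x_i\in G_0$. So the
product satisfies (A), by adding the inequalities \eqref{normal}. It satisfies
(B) with $\delta/2$ and the vector $(l_1,l_2)/\sqrt2$. Here $l_i$ is the vector
attached to a boundary point within distance $\delta/2$ of $x_i$, or any unit
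vector if there is no such point.

Let $\theta_s=\inf\{t:|X_t-x|\vee|X'_t-y|\ge s\}$. Up to $\theta_{r_1}$ both
processes stay in $O$. The coefficients are locally Lipschitz off the diagonal.
So Saisho's theorem solves the system up to the minimum of $\theta_{r_1}$ and
the first time when $|X-X'|\le1/k$. Let $S$ be the limit of these times as
$k\to\infty$. Before $S$, define
\[
\der\widehat W=\sigma(X)^{-1}\big(\eta\,\der W^1+\sigma_0(X)\der W^2\big),\qquad
\der\widehat W'=\sigma(X')^{-1}\big(\eta(I-2e\,\tp e)\der W^1
+\sigma_0(X')\der W^2\big).
\]
After $S$, set $\der\widehat W=\der\widehat W'=\der W^1$. By L\'evy's theorem
these are Brownian motions. Extend $X$ and $X'$ as the solutions which they
drive. These are global, by the argument of Appendix \ref{app:lyap}. By
continuity, $S$ is the minimum of $\theta_{r_1}$ and the meeting time. Property
1 is clear, and property 2 follows from pathwise uniqueness.

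\textbf{Step 2: an estimate at each scale.} Let $\Phi_t=\Phi(X_t,X_t')$. The
noise of $X-X'$ is
$2\eta e\,\tp e\,\der W^1+(\sigma_0(X)-\sigma_0(X'))\der W^2$. Its first part
is parallel to $e$, so it gives no second order term in It\^o's formula for
$|X-X'|$. The second part gives a term bounded by $C|X-X'|$. All the other
terms in $\der t$ in the expansion of $\Phi_t$ are bounded, and the reflection
terms are non-positive. Hence, before $S$,
\[
\der\Phi_t\le C_1\der t+\der\mathscr N_t,
\]
where $\mathscr N$ is the martingale part of $\Phi_t$. The constant $C_1$
involves $\widetilde f$ only through its bound on $O$, so it does not depend on
$\gamma$. The coefficient of $\der W^1$ in $\mathscr N$, applied to the vector
$e$, equals $2\eta\exp(-(\ell,X+X'-2x_0))\ge\eta$. Therefore
$\der\langle\mathscr N\rangle_t\ge\eta^2\der t$.

Fix $r_1\le\eta^2/(24C_1)$, and let $|x-y|\le s\le r_1$. Up to
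$S\wedge\theta_s$ we have $|X-X'|\le3s$, so $\Phi_t\le6s$. On $[0,6s]$, the
function $u\mapsto u-u^2/(12s)$ is non-negative and its derivative lies in
$[0,1]$. Its composition with $\Phi_t$ has drift at most
$C_1-\eta^2/(12s)\le-\eta^2/(24s)$. Since $\Phi_0\le2|x-y|$, we obtain the
first of the following bounds, and \eqref{exit} then gives the second:
\begin{equation}\label{scale}
\E[S\wedge\theta_s]\le\frac{48}{\eta^2}\,s|x-y|,\qquad
\Pb(\theta_s\le S)\le\frac{C\,\E[S\wedge\theta_s]}{s^2}\le\frac{C|x-y|}s .
\end{equation}
The choice $s=r_1$ proves the first inequality in property 3.

\textbf{Step 3: the local time.} Integrating \eqref{scale} in $s$, and using
$|x-y|\le1/3$, we get
\[
\E|X_S-x|\le|x-y|+\int_{|x-y|}^{r_1}\Pb(\theta_s\le S)\der s
\le C|x-y|\log\frac1{|x-y|}.
\]
Since $(\ell,n)\ge1$, taking the scalar product of the equation for $X$ with
$\ell$ gives $\E K_S\le|\ell|\,\E|X_S-x|+C\,\E S$. The same argument applies to
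$K'$. \qed

\section{Proof of Lemma \ref{lem:overlap}}\label{app:overlap}

Let $P_t(x,\cdot)$ be the law of $X_t^x$ under $\Pb$. Lemma \ref{lem:coupling}
with $\gamma=0$ gives, locally,
$\|P_t(x,\cdot)-P_t(y,\cdot)\|\le C(1+1/t)|x-y|$. So for $t>0$ the map
$x\mapsto P_t(x,\cdot)$ is continuous in total variation.

\textbf{Step 1: accessibility.} We show that for $x,y\in\G$ and all small
enough $t>0$,
\begin{equation}\label{access}
P_t(x,B(y,\delta))>0\qquad\text{for all }\delta>0 .
\end{equation}
Suppose first that $x,y\in B(x_0,r_0/32)$, with the notation of Appendix
\ref{app:lyap}. Let $\theta$ be the exit time of $X^x$ from $B(x_0,r_0)$, and
let $\Psi=\Phi(\cdot,y)^2$. For $u\in O$,
\[
\nabla\Psi(u)(u-y)=2\Psi(u)\big(1-(\ell,u-y)\big)\ge\Psi(u).
\]
By Girsanov's theorem there is a probability $\Q$, equivalent to $\Pb$ on
$\F_t$, under which $X$ has the additional drift $-j(X-y)$ up to $\theta$.
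Under $\Q$, the drift of $\Psi(X)$ is at most $C-j\Psi(X)$, with $C$
independent of $j,x,y$. Hence
\[
\E^\Q\Psi(X_{t\wedge\theta})\le\Psi(x)+Ct,\qquad
\E^\Q[\Psi(X_t)\one_{\{t<\theta\}}]\le e^{-jt}\Psi(x)+C/j .
\]
We have $\Psi(x)\le r_0^2/64$ and $\Psi(X_\theta)\ge r_0^2/16$. So the first
inequality gives $\Q(\theta\le t)\le1/2$ for $t\le r_0^2/(64C)$. For large $j$,
the second gives $\Q(|X_t-y|<\delta)>0$, which proves \eqref{access} in this
case.

Since $\G$ is connected, any two points are joined by a finite chain in which
consecutive points lie in a common ball $B(x_0,r_0/32)$. These balls are open,
so the Markov property gives \eqref{access} in general.

\textbf{Step 2: overlap under $\Pb$.} Given $x,y\in\G$, choose a ball $B$
centred at $y$ such that $\|P_{1/2}(u,\cdot)-P_{1/2}(u',\cdot)\|\le1/2$ for
$u,u'\in\G\cap B$. Choose $t\le1/2$ such that $P_t(x,B)$ and $P_t(y,B)$ are
positive. The total variation distance does not increase with time, so
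\[
\|P_1(x,\cdot)-P_1(y,\cdot)\|\le\|P_{t+1/2}(x,\cdot)-P_{t+1/2}(y,\cdot)\|
\le1-\tfrac12P_t(x,B)P_t(y,B)<1 .
\]
By continuity, the left side is at most $1-\kappa_0$ on $D'\times D'$, for some
$\kappa_0\in(0,1)$.

\textbf{Step 3: change of measure.} Let $\delta>0$. By \eqref{nonexpl}, there
is $k$ such that $\Pb(\tau_k\le1)\le\delta/2$ for all starting points in $D'$.
Let $M_k$ be the maximum of $M$ on $\{V\le k\}$. If $\xi$ is
$\F_1$-measurable, $0\le\xi\le1$ and $\E\xi\ge\delta$, then the Cauchy--Schwarz
inequality gives, for every admissible $\beta$,
\begin{equation}\label{transfer}
\frac{\delta^2}4\le\big(\E[\xi\one_{\{\tau_k>1\}}]\big)^2
\le\E^\beta[\xi]\;\E\big[1/\mathscr E^\beta_{1\wedge\tau_k}\big]
\le e^{M_k^2}\,\E^\beta\xi .
\end{equation}
For $x,y\in D'$ and a Borel set $E$, Step 2 shows that one of $P_1(x,E^c)$ and
$P_1(y,E)$ is at least $\kappa_0/2$. By \eqref{transfer} with
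$\delta=\kappa_0/2$, we get
$\nu(E^c)+\nu'(E)\ge\kappa:=e^{-M_k^2}\kappa_0^2/16$. This is \eqref{overlap}.

\textbf{Step 4: the local time.} The upper bound in \eqref{Kbound} follows from
\eqref{S1}, since $K\le A$.

As $G\ne\R^d$, condition (A) provides an open ball disjoint from $\G$. By the
support theorem \cite{SV}, a diffusion with bounded, Lipschitz and uniformly
elliptic coefficients stays in any given tube around a smooth path issued from
its starting point with positive probability. After a cutoff, it follows that
the unreflected diffusion started from $x$ enters this ball before time $1/2$
with positive probability. It coincides with $X^x$ as long as $K^x=0$. Hence
$\pi(x):=\E[K^x_{1/2}\wedge1]>0$ for every $x\in\G$.

Now $\E[K_1^x\wedge1]\ge P_{1/2}\pi(x)$, and the right side is continuous and
positive, so it has a positive minimum on $D$. By \eqref{transfer}, there is
$c_0>0$ such that $\E^\beta K_1^x\ge c_0$ for all $x\in D$ and all admissible
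$\beta$. Conditioning at time $t$ gives, from any starting point,
$\E^\beta[K_{t+1}-K_t]\ge c_0\Pb^\beta(X_t\in D)$. Therefore
\[
\E^\beta K_{T+1}\ge\int_0^T\E^\beta[K_{t+1}-K_t]\der t
\ge c_0\,\E^\beta\int_0^T\one_D(X_t)\der t\ge\frac{c_0}b\big(\eps T-V(x)\big),
\]
where the last step uses \eqref{S1} and $A_T\ge T$. Since $V\ge1$, this gives
the lower bound in \eqref{Kbound} with $c_1=c_0\eps/b$. \qed

\begin{thebibliography}{99}

\bibitem{ABG} A. Arapostathis, V.S. Borkar, M.K. Ghosh, \emph{Ergodic Control
of Diffusion Processes}, Cambridge University Press, 2012.

\bibitem{BD} G. Barles, F. Da Lio, On the boundary ergodic problem for fully
nonlinear equations in bounded domains with general nonlinear Neumann boundary
conditions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005).

\bibitem{BDLS} G. Barles, F. Da Lio, P.-L. Lions, P.E. Souganidis, Ergodic
problems and periodic homogenization for fully nonlinear equations in
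half-space type domains with Neumann boundary conditions, \emph{Indiana Univ.
Math. J.} 57 (2008).

\bibitem{BB} V.S. Borkar, A. Budhiraja, Ergodic control for constrained
diffusions: characterization using HJB equations, \emph{SIAM J. Control Optim.}
43 (2004).

\bibitem{BH} P. Briand, Y. Hu, Stability of BSDEs with random terminal time and
homogenization of semilinear elliptic PDEs, \emph{J. Funct. Anal.} 155 (1998).

\bibitem{DHT} A. Debussche, Y. Hu, G. Tessitore, Ergodic BSDEs under weak
dissipative assumptions, \emph{Stochastic Process. Appl.} 121 (2011).

\bibitem{FHT} M. Fuhrman, Y. Hu, G. Tessitore, Ergodic BSDEs and optimal
ergodic control in Banach spaces, \emph{SIAM J. Control Optim.} 48 (2009).

\bibitem{HaM} M. Hairer, J.C. Mattingly, Yet another look at Harris' ergodic
theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random
Fields and Applications VI}, Birkh\"auser, 2011.

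\bibitem{HL} Y. Hu, F. Lemonnier, Ergodic BSDE with an unbounded and
multiplicative underlying diffusion and application to large time behavior of
viscosity solution of HJB equation, \emph{Stochastic Process. Appl.} 129
(2019); arXiv:1801.01284.

\bibitem{HM} Y. Hu, P.-Y. Madec, A probabilistic approach to large time
behaviour of viscosity solutions of parabolic equations with Neumann boundary
conditions, \emph{Appl. Math. Optim.} 74 (2016); arXiv:1503.07703.

\bibitem{LL} J.-M. Lasry, P.-L. Lions, Nonlinear elliptic equations with
singular boundary conditions and stochastic control with state constraints,
\emph{Math. Ann.} 283 (1989).

\bibitem{LR} T. Lindvall, L.C.G. Rogers, Coupling of multidimensional
diffusions by reflection, \emph{Ann. Probab.} 14 (1986).

\bibitem{LS} P.-L. Lions, A.-S. Sznitman, Stochastic differential equations
with reflecting boundary conditions, \emph{Comm. Pure Appl. Math.} 37 (1984).

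\bibitem{Ma} P.-Y. Madec, Ergodic BSDEs and related PDEs with Neumann boundary
conditions under weak dissipative assumptions, \emph{Stochastic Process. Appl.}
125 (2015); arXiv:1310.5498.

\bibitem{PP} E. Pardoux, S. Peng, Adapted solution of a backward stochastic
differential equation, \emph{Systems Control Lett.} 14 (1990).

\bibitem{PZ} E. Pardoux, S. Zhang, Generalized BSDEs and nonlinear Neumann
boundary value problems, \emph{Probab. Theory Related Fields} 110 (1998).

\bibitem{PW} E. Priola, F.-Y. Wang, Gradient estimates for diffusion semigroups
with singular coefficients, \emph{J. Funct. Anal.} 236 (2006).

\bibitem{Ri} A. Richou, Ergodic BSDEs and related PDEs with Neumann boundary
conditions, \emph{Stochastic Process. Appl.} 119 (2009); arXiv:0807.1521.

\bibitem{Sa} Y. Saisho, Stochastic differential equations for multi-dimensional
domain with reflecting boundary, \emph{Probab. Theory Related Fields} 74
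(1987).

\bibitem{SSO} Y. Shen, W. Stannat, K. Obermayer, Risk-sensitive Markov control
processes, \emph{SIAM J. Control Optim.} 51 (2013).

\bibitem{SV} D.W. Stroock, S.R.S. Varadhan, On the support of diffusion
processes with applications to the strong maximum principle, in \emph{Proc.
Sixth Berkeley Symp. Math. Statist. Probab.}, vol.~III, 1972.

\bibitem{ZZ} D. Zhao, H. Zhao, Weighted Harris--oscillation contraction and
invariant expectations for nonlinear Markov semigroups, arXiv:2610.39492
(2026).

\end{thebibliography}
\end{document}
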